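\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{conj}{Conjecture}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{assum}{Standing Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\Zg}{\mathcal Z}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\bx}{Box}

\title{Ziggurats are contractible}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

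\begin{abstract}
The ziggurat of a nonwandering flow on a compact $3$-manifold with toroidal boundary is the set of boundary multislopes of foliations transverse to the flow. Massoni and Zung identified it with the intersection of two contact ziggurats. They conjectured that it and its $\aleph$-completion are connected when the manifold is atoroidal. We extend their intersection theorem from points to boxes: a box meets the ziggurat if and only if it meets each contact ziggurat. We deduce that every nonempty ziggurat is contractible, with no atoroidality or finiteness hypothesis, and that any two of its points are joined by a coordinatewise monotone path. We also prove that the $\aleph$-completion is connected in the atoroidal case, which settles the conjecture.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation}

Fix a flow $\Phi$ on a $3$-manifold $M$ bounded by $n$ tori. A foliation transverse to $\Phi$ induces a foliation on each torus, and often has a boundary multislope in $\R^n$. The set of these multislopes is the \textbf{ziggurat} $\Zg(\Phi)$. It was introduced by Massoni and Zung \cite{MZ}, with a name taken from Calegari--Walker \cite{CW}. It governs which Dehn fillings of $(M,\Phi)$ carry transverse taut foliations.

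For nonwandering flows, Massoni and Zung prove that $\Zg(\Phi)$ is \textbf{box-convex}: if it contains $\bm s\le\bm t$, then it contains everything between them. For $n=1$ this says that $\Zg(\Phi)$ is an interval. For $n\ge2$ it says nothing about incomparable multislopes, and they ask for the following. Here $\Zg_\aleph(\Phi)\supset\Zg(\Phi)$ is the \textbf{$\aleph$-completion}, in which certain boundary foliations with Reeb annuli are allowed to stand for every slope (see Section~\ref{sec:aleph}).

\begin{conj}[{Massoni--Zung \cite[\S1.7]{MZ}}]
If $M$ is atoroidal, then $\Zg(\Phi)$ and $\Zg_\aleph(\Phi)$ are connected.
\end{conj}

They raise contractibility as a possible strengthening. The only earlier general result that we know for $n\geq 2$ is theirs: if $\Phi$ is a fully punctured pseudo-Anosov flow without perfect fits and $\Zg(\Phi)$ has a compact component, then $\Zg(\Phi)$ is connected. They also point out that spaces of transverse foliations can be disconnected, by work of Mann \cite{Mann}, and they expect that some toroidal manifolds may have disconnected ziggurats. We prove the conjecture and show that this last possibility does not occur.

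\subsection{Foliations and contact structures}

Foliations can be approximated by positive and negative contact structures, by Eliashberg--Thurston \cite{ET} and, in class $C^0$, by Bowden \cite{Bow} and Kazez--Roberts \cite{KR}. Building on Colin--Firmo \cite{CF} and Burago--Ivanov \cite{BI}, Massoni \cite{M24} proved a converse. Zung \cite{Z24} used both directions to characterize the transitive pseudo-Anosov flows on closed manifolds that admit a transverse foliation.

Let $\Zg^+(\Phi)$ and $\Zg^-(\Phi)$ be the sets of real multislopes of positive and negative contact structures transverse to $\Phi$. The central theorem of \cite{MZ} is the \emph{ziggurat intersection theorem}
\begin{equation}\label{eq:MZ}
\Zg(\Phi)=\Zg^+(\Phi)\cap\Zg^-(\Phi).
\end{equation}
Its proof builds a foliation by doubling $M$. This requires the positive contact structure to be steeper than the negative one on every boundary torus. We remove that requirement by capping $M$ off with circle bundles over surfaces of large genus.

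\subsection{Notation and conventions}

We work in the setting of \cite{MZ}.

\begin{assum}
$M$ is a compact, connected, oriented $3$-manifold whose boundary consists of $n\ge1$ framed tori $\partial_1M,\dots,\partial_nM$, and $M$ is neither $S^1\times D^2$ nor $\T^2\times I$. The flow $\Phi=(\phi_t)$ is smooth, nonsingular, nonwandering and tangent to $\partial M$. On each boundary torus it is Reebless of slope $+\infty$.
\end{assum}

\begin{itemize}
\item The generator of $\Phi$ is $v$. We abbreviate $\Zg(\Phi),\Zg^\pm(\Phi),\Zg_\aleph(\Phi)$ to $\Zg,\Zg^\pm,\Zg_\aleph$.
\item Foliations are cooriented \textbf{$C^0$-foliations}: they have $C^1$ leaves and a continuous tangent plane field. \textbf{Horizontal} means positively transverse to $\Phi$.
\item A horizontal contact structure is $\ker\alpha$ with $\alpha(v)>0$. Its sign is the sign of $\alpha\wedge d\alpha$. Boundary tori are seen from outside. With these conventions $\Zg^+$ is downward closed and $\Zg^-$ is upward closed \cite[\S11]{MZ}.
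\item Inequalities in $\R^n$ are coordinatewise, and $\|\cdot\|$ is the supremum norm. A \textbf{box} is a product of $n$ nonempty intervals, which may be unbounded, non-closed, or single points. We write $[\bm c,\bm d]=\prod_i[c_i,d_i]$, and $\bx(F)$ for the smallest box containing a finite set $F$.
\end{itemize}

\subsection{Results}

\begin{thmintro}[Box intersection theorem]\label{thm:A}
A box $Q\subset\R^n$ meets $\Zg$ if and only if it meets both $\Zg^+$ and $\Zg^-$.
\end{thmintro}

The case where $Q$ is a point is \eqref{eq:MZ}. The case $Q=\R^n$ says that $\Zg\neq\varnothing$ as soon as both contact ziggurats are nonempty, however their slopes compare. Taking for $Q$ a fiber of a coordinate projection shows that every coordinate projection of $\Zg$ is box-convex.

\begin{thmintro}[Contractibility]\label{thm:B}
The ziggurat $\Zg$ is empty or contractible. More precisely, let $Q$ be any box that meets $\Zg$.
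\begin{enumerate}
\item Any two points of $\Zg\cap Q$ are joined in $\Zg\cap Q$ by a path along which every coordinate is monotone.
\item Every set $S$ with $\Zg\cap Q\subset S\subset\overline{\Zg\cap Q}$ is contractible.
\end{enumerate}
\end{thmintro}

We do not assume that $M$ is atoroidal, that $\Zg$ is closed, or that finitely many branched surfaces carry the horizontal foliations.

For the $\aleph$-completion, call a horizontal compact planar surface \textbf{exceptional} if all of its boundary curves have slope $\pm\infty$, both signs occur, and one of the signs occurs exactly once.

\begin{thmintro}[$\aleph$-completion]\label{thm:C}\leavevmode
\begin{enumerate}
\item If $\Phi$ has no exceptional surface, then $\Zg_\aleph\subset\overline{\Zg}$, and $\Zg_\aleph$ is empty or contractible.
\item If $M$ is atoroidal, then $\Zg_\aleph$ is connected, for every $\Phi$.
\end{enumerate}
\end{thmintro}

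Item 1 covers periodic flows and fully punctured pseudo-Anosov flows without perfect fits. The inclusion in it is proved in \cite[\S18]{MZ} under the additional assumption that no horizontal annulus has exactly one boundary curve of slope $\pm\infty$. Theorem~\ref{thm:B} and item 2 together prove the conjecture.

\subsection{Further directions}

When exceptional surfaces exist, we do not know whether $\Zg_\aleph$ is contractible. If in addition $M$ is toroidal, we do not know whether it is connected.

\subsection{Organization of the article}

Part~\ref{part:1} introduces a uniform transversality condition and proves a compactness theorem for it. Part~\ref{part:2} constructs foliations with boundary multislope near a given box. Part~\ref{part:3} proves Theorems~\ref{thm:A}, \ref{thm:B} and~\ref{thm:C}. The fine Eliashberg--Thurston theorem of \cite{MZ} is used only for Theorem~\ref{thm:C}.

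\part{Foundations}\label{part:1}

\section{Tame plane fields}

A Reebless flow of slope $+\infty$ on a torus has a closed orbit and a global cross-section of slope $0$. We may therefore fix, on each boundary torus, coordinates $(x,y)\in(\R/\Z)^2$ compatible with the framing such that
\[
dy(v)>0,\qquad \gamma=\{x=0\}\text{ is an orbit of }\Phi .
\]
Slopes are measured by $dy/dx$. Suppose a horizontal foliation $\G$ of the torus has real slope. Then its lifted leaves run from $x=-\infty$ to $x=+\infty$ and cross each lifted orbit exactly once. Following them from $x=0$ to $x=1$ defines the \textbf{return map} $g\colon\R\to\R$, whose translation number is the slope.

\begin{defn}
Fix a Riemannian metric on $M$ and let $R>0$. A horizontal plane field $\ker\alpha$, normalized by $\alpha(v)=1$, is \textbf{$R$-tame} if
\[
|\alpha|<R\ \text{ on }M,\qquad \alpha(\partial_y)>1/R\ \text{ on }\partial M.
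\]
Let $K_R\subset\R^n$ be the closure of the set of multislopes of $R$-tame foliations.
\end{defn}

The condition is $C^0$-open and convex in $\alpha$. The boundary leaves of an $R$-tame foliation are graphs $y(x)$ with uniformly bounded derivative, so its multislope is real and bounded. Hence the $K_R$ form an increasing family of compact sets.

\begin{lem}\label{lem:tame}
Every $\bm a\in\Zg^\pm$ is the multislope of a contact structure of the same sign that is $R$-tame for some $R$.
\end{lem}

\begin{proof}
Let $\xi$ realize $\bm a$. Let $\G$ be its foliation on a boundary torus $T$, with return map $g$. Choose a smooth nondecreasing $\kappa\colon[0,1]\to[0,1]$, equal to $0$ near $0$ and to $1$ near $1$, with $x\kappa'(x)\le\eps$. This is possible for every $\eps>0$ because $\int_0^1dx/x$ diverges. The curves
\[
y=(1-\kappa(x))\,y_0+\kappa(x)\,g(y_0),\qquad y_0\in\R,
\]
define a smooth foliation $\G'$ of $T$, transverse to $\partial_y$, with return map $g$. Their derivative is $O(\eps/x)$, while $dx(v)=O(x)$. So $\G'$ is horizontal for small $\eps$.

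For $p\in\R^2$, let $w_\G(p)$ be the height at which the lifted leaf of $\G$ through $p$ meets $\{x=0\}$, and define $w_{\G'}$ likewise. Each function restricts to an increasing diffeomorphism from every lifted orbit onto $\R$. The two transform in the same way under $\Z^2$, since the return maps agree. Thus the equation $w_{\G'}(\phi_{u(p)}(p))=w_\G(p)$ defines a smooth function $u$ on $T$, and $1+v\cdot u>0$.

Let $\rho$ be a collar coordinate vanishing on $T$, so that $v\cdot\rho=O(\rho)$. Extend $u$ independently of $\rho$. Multiply it by a cutoff $\chi(\rho)$ with small support and with $|\rho\chi'|$ small. The inequality $1+v\cdot(\chi u)>0$ then holds on $M$. Hence $p\mapsto\phi_{(\chi u)(p)}(p)$ is a diffeomorphism, isotopic to the identity, that preserves oriented orbits and sends $\G$ to $\G'$. Apply such a diffeomorphism to $\xi$ near each boundary torus.
\end{proof}

\section{Limits of tame foliations}

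\begin{prop}\label{prop:compact}
For every $R$, we have $K_R\subset\Zg$.
\end{prop}

Leaves may merge in a limit of tame foliations. We prevent this by first spreading them apart along the flow, as in the separation of branching foliations in \cite[\S7]{BI}. To make this uniform we use the averaged measures of Deroin--Kleptsyn--Navas \cite{DKN}.

\begin{proof}
Throughout, $\F$ is an $R$-tame foliation and $C$ denotes positive constants independent of $\F$.

\smallskip\noindent\emph{Step 1: a uniform atlas.}
After rescaling time by a constant, choose flow boxes $B_j=D_j\times[-3,3]$, $1\le j\le N$, with coordinates $(w,z)$ in which $v=\partial_z$. Here $D_j$ is a closed round disk, or a half-disk along $\partial M$, centered at $0$. We require that the interiors in $M$ of the boxes $B_j'=\frac12D_j\times[-1,1]$ cover $M$, and that for every $\F$:
\begin{itemize}
\item[(a)] for $|z|\le2$, the leaf through $(0,z)$ contains the graph of a $C$-Lipschitz function on $D_j$ of oscillation less than $1/4$; these graphs are the \emph{plaques} of $B_j$;
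\item[(b)] a plaque of $B_i$ meets at most one plaque of $B_j$.
\end{itemize}
The angle between $\F$ and $v$ is uniformly bounded below. So (b) holds once any two boxes that meet lie deep inside a common larger flow box, and (a) holds once the disks are small compared with the heights.

Let $E_j$ be the union of the plaques of $B_j$, and let $\pi_j\colon E_j\to[-2,2]$ be the projection along plaques. By (b), the relation ``the plaques meet'' is an injective, partially defined Borel map $h_{ij}$ from plaques of $B_j$ to plaques of $B_i$.

\smallskip\noindent\emph{Step 2: transverse coordinates.}
Let $\nu_j$ be the image under $\pi_j$ of the measure $dw\,dz$ on $E_j$. It has full support and no atoms, and its mass is between $1/C$ and $C$. Put
\[
\mu_j=\nu_j+\sum_{k\ge1}(2N)^{-k}\sum_{j_1,\dots,j_k}\big(h_{jj_1}\circ h_{j_1j_2}\circ\dots\circ h_{j_{k-1}j_k}\big)_*\nu_{j_k}.
\]
Then $\mu_j\ge\nu_j$ has no atoms and has mass at most $C$, and $(h_{ji})_*\mu_i\le2N\mu_j$.

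Define $f_j\colon B_j\to[0,1]$ to be $\mu_j([-2,\pi_j(p)])/\mu_j([-2,2])$ at $p\in E_j$, to be $0$ below $E_j$, and to be $1$ above it. This function is continuous, nondecreasing in $z$, and locally constant along leaves. The inequality $(h_{ji})_*\mu_i\le2N\mu_j$ gives, as measures on orbit segments,
\begin{equation}\label{eq:dom}
df_i\le C\,df_j\qquad\text{in }B_i\cap E_j.
\end{equation}
For $c\in[0,1]$, let $P_j(w,c)$ be the point above $w$ on the plaque where $f_j=c$. It is uniformly Lipschitz in $w$. The volume between the plaques $c$ and $c'$ is at most $C|c-c'|$. Two $C$-Lipschitz graphs that are a distance $\delta$ apart somewhere enclose a volume of at least $\delta^3/C$. Hence $P_j$ is uniformly $\frac13$-H\"older in $c$.

\smallskip\noindent\emph{Step 3: spreading the leaves.}
Fix smooth cutoffs $\chi_j\colon D_j\to[0,1]$, equal to $1$ on $\frac12D_j$ and to $0$ near the round boundary of $D_j$. Fix a smooth nondecreasing function $\ell(z)$, equal to $0$ for $z\le-5/2$ and to $1$ for $z\ge5/2$. Set
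\[
u=\eps\sum_j\chi_j\,(f_j-\ell),\qquad H(p)=\phi_{u(p)}(p).
\]
The $j$th summand is written in the coordinates of $B_j$ and extends continuously by zero. Choose $\eps>0$, independently of $\F$, with $\eps N\max(1,\max\ell')<1/2$. Then $|u|<1/2$, and along each orbit
\begin{equation}\label{eq:spread}
d(t+u)\ \ge\ \tfrac12\,dt+\eps\sum_j\chi_j\,df_j .
\end{equation}
So $H$ is a homeomorphism of $M$ that preserves oriented orbits.

Write $H(P_j(w,c))=(w,q_j(w,c))$ in $B_j$. The function $u$ is uniformly Lipschitz along leaves, because the $f_i$ are locally constant there. By \eqref{eq:dom} and Step 2, $u\circ P_j$ is uniformly H\"older in $c$. Thus $q_j$ is uniformly Lipschitz in $w$ and uniformly H\"older in $c$. For $w\in\frac12D_j$ and $c<c'$, \eqref{eq:spread} and (a) give
\begin{equation}\label{eq:sep}
q_j(w,c')-q_j(w,c)\ge\eps(c'-c),\qquad q_j(w,0)\le-\tfrac54,\qquad q_j(w,1)\ge\tfrac54.
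\end{equation}

\smallskip\noindent\emph{Step 4: the limit.}
Let $\F_k$ be $R$-tame foliations with multislopes $\bm s^k\to\bm s$, and let $H_k$ and $q_j^k$ be as above. By Arzel\`a--Ascoli we may assume that $q_j^k\to q_j^\infty$ uniformly for every $j$. The limit satisfies \eqref{eq:sep}. So the graphs of the functions $q_j^\infty(\cdot,c)$ over $\frac12D_j$ foliate a region containing $B_j'$.

These local foliations are compatible. Indeed, let $p$ be interior to $B_i'$ and $B_j'$. By the Lipschitz bound, the two plaques of $H_k(\F_k)$ through $p$ coincide on a neighborhood of $p$ that does not depend on $k$. Their limits therefore coincide there too. We obtain a topological foliation $\F_\infty$, topologically transverse to $\Phi$.

A lifted leaf of $\partial_i\F_k$ is a uniformly Lipschitz graph $y_k(x)$ with $|y_k(x)-y_k(0)-s_i^kx|\le C$. The curve $x\mapsto H_k(x,y_k(x))$ is uniformly Lipschitz, and stays uniformly close to a parametrized line of slope $s^k_i$. Take limits of such curves through a given point. We find that every lifted leaf of $\partial_i\F_\infty$ runs from $x=-\infty$ to $x=+\infty$ within bounded distance of a line of slope $s_i$. So $\partial\F_\infty$ is Reebless with multislope $\bm s$.

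Finally, a topological foliation that is topologically transverse to a smooth flow is isotopic along the orbits to a transverse $C^0$-foliation \cite[\S6]{MZ}. Hence $\bm s\in\Zg$.
\end{proof}

\part{From contact structures to foliations}\label{part:2}

\section{Capping off contact pairs}

\subsection{The correspondence}

We recall the two directions in the form that we need.

\begin{thm}[{Coarse Eliashberg--Thurston theorem, \cite[\S9.2]{MZ}}]\label{thm:coarse}
Under the standing assumption, a foliation of $M$ that is transverse to $\partial M$ and has real multislope $\bm s$ is $C^0$-approximated by positive and by negative contact structures with multislope $\bm s$.
\end{thm}

\begin{thm}[Massoni \cite{M24}]\label{thm:massoni}
Let $\beta_+$ and $\beta_-$ be positive and negative contact forms on a closed oriented $3$-manifold. Suppose that through every point there is a loop on whose velocity both forms are positive. Then some continuous plane field $\eta$, which at each point is the kernel of a convex combination of $\beta_+$ and $\beta_-$, is a $C^0$-limit of tangent plane fields of foliations.
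\end{thm}

\begin{proof}
Rescale so that $\beta_+\wedge d\beta_+=-\beta_-\wedge d\beta_-=\Omega$, and define $X$ by $\iota_X\Omega=\beta_+\wedge\beta_-$. Let $\varphi_t$ be the flow of $X$. By \cite[Theorems A and C]{M24}, the plane fields $(\varphi_t)_*\ker\beta_\pm$ converge uniformly as $t\to+\infty$ to a continuous plane field $\eta$, which is approximated by foliations.

It remains to locate $\eta$. Contracting $\beta_\pm\wedge d\beta_\pm$ with $X$ gives $\mathcal L_X\beta_\pm=g_\pm\beta_\pm-\beta_\mp$ for some functions $g_\pm$. So at each point the forms $\varphi_{-t}^*\beta_\pm$ solve a linear differential system with positive off-diagonal coefficients. For $t\ge0$ they are therefore nonnegative combinations of $\beta_+$ and $\beta_-$, and this passes to the limit.
\end{proof}

\subsection{Straightening a collar}

Orient $A=[-1,0]_r\times\T^2_{x,y}$ by $dr\wedge dx\wedge dy$. The form $dy-m\,dx$ is a positive contact form exactly when $\partial_rm<0$, and a negative one exactly when $\partial_rm>0$. The next lemma is of a standard kind (compare \cite{Gir}). Its proof uses an averaging argument from circle dynamics (compare \cite{Her}).

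\begin{lem}\label{lem:collar}
Let $\xi$ be a contact structure defined near $\{r=-1\}$ and positively transverse to $\partial_y$. Let $\sigma$ be its slope on that torus. The germ of $\xi$ extends over $A$, positively transverse to $\partial_y$, so that near $\{r=0\}$ it equals
\begin{itemize}
\item $\ker(dy-(c-r)\,dx)$ for any prescribed $c<\sigma$, if $\xi$ is positive;
\item $\ker(dy-(d+r)\,dx)$ for any prescribed $d>\sigma$, if $\xi$ is negative.
\end{itemize}
\end{lem}

\begin{proof}
We treat the positive case; the other is symmetric. Let $L$ be a large integer. On each lifted leaf $y(x)$ in $\{r=-1\}$, put
\[
\psi(x,y(x))=\frac1L\int_x^{x+L}y(t)\,dt .
\]
Then $\psi-y$ is $\Z^2$-periodic and $\partial_y\psi>0$. Along a leaf, $d\psi/dx=(y(x+L)-y(x))/L$. This is within $1/L$ of $\sigma$, so we may assume that it exceeds $c$ everywhere.

Extend $\psi$ near $\{r=-1\}$ so that it is constant along the lift of $\partial_r$ to $\xi$. Further out, interpolate linearly between $\psi$ and $y$ using a cutoff in $r$. The map $\Psi=(r,x,\psi)$ is a diffeomorphism of $A$ that preserves the oriented $y$-circles and is the identity near $\{r=0\}$.

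Near $\{r=-1\}$ we have $\Psi_*\xi=\ker(dy-m\,dx)$ with $\partial_rm<0$ and $m>c$. Extend $m$ over $A$ so that $\partial_rm<0$ everywhere and $m=c-r$ near $\{r=0\}$. Then pull back by $\Psi$.
\end{proof}

\subsection{Foliations with multislope near a box}

\begin{prop}\label{prop:cap}
Let $\xi_+$ and $\xi_-$ be $R$-tame positive and negative contact structures with multislopes $\bm a$ and $\bm b$. If $\bm c\le\bm d$, $\bm c\le\bm a$ and $\bm b\le\bm d$, then $K_R\cap[\bm c,\bm d]\ne\varnothing$.
\end{prop}

\begin{proof}
Since $K_R$ is closed, we may enlarge the box slightly and assume that $c_i<a_i$ and $b_i<d_i$ for all $i$. Attach a copy $A_i$ of $A$ to $\partial_iM$ along $\{r=-1\}$, and call its other boundary torus $T_i$. By Lemma~\ref{lem:collar}, $\xi_+$ and $\xi_-$ extend over $A_i$, transverse to $\partial_y$. Near $T_i$ they are the kernels of
\begin{equation}\label{eq:model}
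dy-(c_i-r)\,dx\qquad\text{and}\qquad dy-(d_i+r)\,dx .
\end{equation}

Choose $g\ge1$ with $2g-1>|c_i|,|d_i|$ for all $i$. Let $\Sigma$ be a surface of genus $g$ with one boundary component. By Milnor--Wood, the flow along the fibers of $\Sigma\times S^1$ has ziggurat $[-2g+1,2g-1]$; see \cite[\S1.2]{MZ}. By Theorem~\ref{thm:coarse}, there are positive and negative contact structures transverse to these fibers with slopes $2g-1$ and $-2g+1$ respectively. Attach a collar and apply Lemma~\ref{lem:collar} with $c=-c_i$ and $d=-d_i$. Under the identification $(r,x,y)\mapsto(-r,-x,y)$, the resulting forms near the boundary become exactly \eqref{eq:model}.

Gluing on one such cap for each $i$, we obtain a closed manifold $Y\supset M$ with positive and negative contact structures that extend $\xi_+$ and $\xi_-$. The closure of $Y\setminus M$ is fibered by circles positively transverse to both. Every point of $M$ also lies on a loop positively transverse to both, because $\Phi$ is nonwandering \cite[\S5.2]{MZ}. So Theorem~\ref{thm:massoni} applies, and gives a plane field $\eta$.

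By convexity, $\eta$ is $R$-tame on $M$ and transverse to $\partial_y$ on each $A_i$. Its trace on $T_i$ has pointwise slope in $[c_i,d_i]$. Let $\eps>0$. A foliation $\F$ of $Y$ close enough to $\eta$ is also $R$-tame on $M$ and transverse to $\partial_y$ on $A_i$. Its slope on $T_i$ lies in $[c_i-\eps,d_i+\eps]$.

On $A_i$, the foliation $\F$ is a foliated circle bundle over an annulus. So its return maps on $\partial_iM$ and on $T_i$ are conjugate, and the two slopes agree. Thus $K_R$ contains points arbitrarily close to $[\bm c,\bm d]$. As $K_R$ is compact, it meets this box.
\end{proof}

\part{Topology of ziggurats}\label{part:3}

\section{The box intersection theorem}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Theorem~\ref{thm:coarse} gives $\Zg\subset\Zg^+\cap\Zg^-$, which proves one implication. Conversely, let $\bm a\in\Zg^+\cap Q$ and $\bm b\in\Zg^-\cap Q$. By Lemma~\ref{lem:tame}, they are realized by $R$-tame contact structures for some $R$. Apply Proposition~\ref{prop:cap} with $[\bm c,\bm d]=\bx(\bm a,\bm b)\subset Q$. We get a point of $K_R\cap Q$, and it lies in $\Zg$ by Proposition~\ref{prop:compact}.
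\end{proof}

The ziggurat need not be closed, so for its topology we need a version of this theorem within compact subsets.

\begin{defn}
A set $S\subset\R^n$ has the \textbf{exchange property} if it meets $[\bm c,\bm d]$ whenever $\bm c\le\bm d$ and there are $\bm s,\bm t\in S$ with $\bm c\le\bm s$ and $\bm t\le\bm d$.
\end{defn}

\begin{prop}\label{prop:exhaust}
We have $\Zg=\bigcup_RK_R$, and each $K_R$ has the exchange property.
\end{prop}

\begin{proof}
Taking $Q=\{\bm s\}$ in the proof above shows that each $\bm s\in\Zg$ lies in some $K_R$. The other inclusion is Proposition~\ref{prop:compact}.

Let $\bm s,\bm t\in K_R$ and $\bm c,\bm d$ be as in the definition, and let $\eps>0$. Choose $R$-tame foliations with multislopes within $\eps$ of $\bm s$ and of $\bm t$. Tameness is open, so by Theorem~\ref{thm:coarse} these multislopes are realized by an $R$-tame positive and an $R$-tame negative contact structure, respectively. By Proposition~\ref{prop:cap}, $K_R$ meets $\prod_i[c_i-\eps,d_i+\eps]$. Let $\eps\to0$.
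\end{proof}

\section{Contractibility}

\subsection{Sets with the exchange property}

\begin{lem}\label{lem:exchange}
Let $S$ have the exchange property.
\begin{enumerate}
\item So do $S\cap Q$ for every box $Q$, and $S+(-\delta,\delta)^n$ for every $\delta>0$.
\item If $\bm s,\bm t\in S$ and $r$ lies between $s_i$ and $t_i$, then some point of $S\cap\bx(\bm s,\bm t)$ has $i$th coordinate $r$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose $\bm s,\bm t\in S\cap Q$ and $\bm c,\bm d$ are as in the definition. Then $[\bm c,\bm d]\cap\bx(\bm s,\bm t)$ is a nonempty closed box inside $Q$. Its lower corner is $\le\bm s$ and its upper corner is $\ge\bm t$, so it meets $S$.

For the second set, suppose $\bm s$ and $\bm t$ are within $\delta'<\delta$ of points of $S$. Apply the exchange property to those points and to $\prod_i[c_i-\delta',d_i+\delta']$.

For item 2, assume $t_i\le r\le s_i$. Apply the property to $\bx(\bm s,\bm t)$ with its $i$th factor replaced by $\{r\}$.
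\end{proof}

Item 2 is a form of metric convexity. Contractibility of closed sets with such a property is known in approximation theory, by Brown \cite{Bro}; see also Alimov \cite{Ali}. We include a short proof for our case.

\begin{lem}\label{lem:retract}
A nonempty compact set $K\subset\R^n$ with the exchange property is a retract of $\R^n$, and hence contractible. Any two of its points are joined in $K$ by a coordinatewise monotone path.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:exchange}(2), between any two distinct points of $K$ there is a third, in the sense of the $\ell^1$ metric. By Menger's theorem, a complete metric space with this property is geodesic. The $\ell^1$-geodesics are coordinatewise monotone.

Let $\rho(\bm x)$ be the distance from $\bm x$ to $K$ in the supremum norm. For $\bm x\notin K$, set
\[
U(\bm x)=\{\bm y\mid\ \|\bm y-\bm x\|<2\rho(\bm x),\ \ \rho(\bm y)<\rho(\bm x)/2\}.
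\]
This set is nonempty, and it has the exchange property by Lemma~\ref{lem:exchange}(1). The set of pairs $(\bm x,\bm y)$ with $\bm y\in U(\bm x)$ is open.

We choose a continuous $T(\bm x)\in U(\bm x)$ one coordinate at a time. Suppose $T_1,\dots,T_{i-1}$ are continuous, and that for each $\bm x$ they are the first coordinates of some point of $U(\bm x)$. The $i$th coordinates of such points form a nonempty interval $I(\bm x)$, by Lemma~\ref{lem:exchange}(2). Each element of $I(\bm x)$ belongs to $I(\bm x')$ for all $\bm x'$ near $\bm x$. A partition of unity therefore gives a continuous $T_i(\bm x)\in I(\bm x)$.

Extend $T$ by the identity on $K$. It is continuous, with $\|T\bm x-\bm x\|\le2\rho(\bm x)$ and $\rho(T\bm x)\le\rho(\bm x)/2$. Its iterates converge locally uniformly to a retraction onto $K$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}

Put $W=\Zg\cap Q$. For a nonempty finite set $F\subset W$, let $R(F)$ be the least positive integer $R$ with $F\subset K_R$, and set
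\[
K(F)=K_{R(F)}\cap\bx(F)\subset W.
\]
This compact set contains $F$, grows with $F$, and has the exchange property. Lemma~\ref{lem:retract}, applied to $K(\{\bm s,\bm t\})$, proves item 1.

For item 2 we follow the pattern of Dugundji's extension theorem \cite{Dug}. Choose a locally finite triangulation of $\R^n\times(0,1]$ in which any simplex containing a point $(\bm x,t)$ has diameter at most $t$. Fix $\bm o\in W$. Send the vertices with $t=1$ to $\bm o$. Send every other vertex $(\bm x,t)$ to a point of $W$ within $\operatorname{dist}(\bm x,W)+t$ of $\bm x$.

For a simplex $\sigma$, let $F_\sigma$ be the set of images of its vertices. Each $K(F_\sigma)$ is contractible and contains the sets attached to the faces of $\sigma$. So we can extend over the skeleta in turn, and obtain a continuous map
\[
G\colon\R^n\times(0,1]\to W\qquad\text{with}\qquad G(\sigma)\subset K(F_\sigma).
\]
It is constant, equal to $\bm o$, at $t=1$.

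Let $\bm x\in\overline W$ and $t<1/2$, and let $\sigma$ contain $(\bm x,t)$. Every point of $F_\sigma$ is within $4t$ of $\bm x$. Since $K(F_\sigma)\subset\bx(F_\sigma)$, it follows that $\|G(\bm x,t)-\bm x\|\le4t$. Setting $G(\bm x,0)=\bm x$ therefore gives a contraction of any set $S$ with $W\subset S\subset\overline W$. \qed

\section{The \texorpdfstring{$\aleph$}{aleph}-completion}\label{sec:aleph}

\subsection{Degenerate boundary curves}

On a boundary torus, let $x$ increase to the east. Call a closed leaf of a horizontal foliation an \textbf{up curve} if its slope is $+\infty$, and a \textbf{down curve} if its slope is $-\infty$. Such a curve has zero algebraic intersection with the closed orbits of $\Phi$, so it is disjoint from them. The flow crosses each open annulus between consecutive closed orbits in a single direction. Up curves occur only in the annuli crossed westward, and down curves only in those crossed eastward. The foliation has a Reeb annulus exactly when it has curves of both kinds.

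We compare the holonomy of an oriented closed leaf with the identity by ordering a transversal along the flow. The cases $\ge\id$ and $\le\id$ correspond to the $\sharp$ and $\flat$ spiraling of \cite{MZ}. A boundary foliation has \textbf{type $\aleph$} if it has both up and down curves, all up curves have holonomy $\le\id$, and all down curves have holonomy $\ge\id$ \cite[\S3.1 and Appendix C]{MZ}.

Call a horizontal foliation $\F$ \textbf{admissible} if it has type $\aleph$ on the tori indexed by some set $J$, and real slope $s_i$ on each torus with $i\notin J$. Its \textbf{flat} is
\[
A(\F)=\{\bm x\in\R^n\mid x_i=s_i\text{ for all }i\notin J\}.
\]
By definition, $\Zg_\aleph$ is the union of the flats.

We use the following terms, adapted from \cite[\S18]{MZ}.
\begin{itemize}
\item A \textbf{finite curve} is a closed boundary leaf of real slope.
\item A compact planar leaf is \textbf{pure} if it has no finite curve.
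\item It is \textbf{down-latching} if its boundary consists of one finite curve and some down curves. \textbf{Up-latching} is defined likewise.
\item A torus of rational slope is \textbf{latched} if its closed leaves all lie in down-latching leaves, or all lie in up-latching leaves.
\end{itemize}
A \textbf{$\T^2$-type planar minimal set} is one modeled on an irrational linear foliation of $\T^2\times I$, possibly split open and drilled along a transverse link \cite[\S8]{MZ}. It meets exactly two tori of irrational slope, and each of its leaves joins them. No leaf of $\F$ is a disk, by Reeb stability, since $M\not\cong S^1\times D^2$.

We need three operations from \cite[\S\S2, 18]{MZ}. They preserve horizontality.
\begin{itemize}
\item \emph{Blowdown.} If $J\neq\varnothing$, collapsing product regions makes the number of compact leaves finite, without changing $J$ or the $s_i$.
\item \emph{Mitosis.} Choose two boundary curves of a compact planar leaf $L$, and a homeomorphism $h$ of $I$ without interior fixed points. Blow $L$ up to $L\times I$, with holonomies $h$ and $h^{-1}$ around the chosen curves and trivial holonomy around the others. This replaces $L$ by exactly two compact leaves.
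\item \emph{Ribbon twisting.} Take an arc in a leaf with both ends on $\partial M$, thicken it along the flow, cut, and reglue by a homeomorphism $h$ of the transverse interval. The boundary foliation changes only at the two ends, where $h$ and $h^{-1}$ are inserted.
\end{itemize}

\begin{thm}[{Fine Eliashberg--Thurston theorem, \cite[\S9.3]{MZ}}]\label{thm:fine}
Let $\F$ be transverse to $\partial M$, with finitely many compact planar leaves. Mark a boundary point on each compact planar leaf and on each $\T^2$-type planar minimal set. Then $\F$ is $C^0$-approximated by positive contact structures whose boundary foliations are pointwise steeper than a foliation $\G$. The foliation $\G$ is obtained from $\partial\F$ by arbitrarily small operations of three kinds:
\begin{itemize}
\item isotopies;
\item blowdowns, and blowups inserting holonomy $\ge\id$, away from the marked leaves and minimal sets that are modified below;
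\item modifications that lower the slope, supported near marked points.
\end{itemize}
The mirror statement holds for negative contact structures.
\end{thm}

\subsection{Resolving \texorpdfstring{$\aleph$}{aleph} components}

\begin{lem}\label{lem:marks}
Let $\F$ be horizontal, with finitely many compact leaves and with real slopes $s_i$ for $i\notin J$. Assume that every down curve has holonomy $\ge\id$. Choose marks as in Theorem~\ref{thm:fine}, none of them on a down curve, and with $\T^2$-type sets marked on tori of irrational slope. Then for all $\eps,L>0$ there is $\bm a\in\Zg^+$ such that:
\begin{enumerate}
\item $a_i\ge s_i-\eps$ for $i\notin J$;
\item $a_i\ge s_i$ if $i\notin J$ and $\partial_iM$ has no mark, or has an unmarked closed leaf;
\item $a_i\ge L$ if $\partial_iM$ has an unmarked up curve.
\end{enumerate}
\end{lem}

\begin{proof}
Take $\xi_+$ and $\G$ from Theorem~\ref{thm:fine}, both horizontal. Blowups and blowdowns preserve slopes, and the modifications are small and avoid the unmarked closed leaves. So the slope of $\G$ satisfies the inequalities in items 1 and 2, and $\G$ has an up curve in the case of item 3. A modification near an up curve is supported in an annulus crossed westward by $\Phi$. It neither creates nor alters down curves. Thus every down curve of $\G$ has holonomy $\ge\id$.

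We claim that $\partial\xi_+$ has no down curve. Suppose $\delta$ is one, and let $\gamma'$ be the nearest closed orbit to its west. The foliation $\G$ crosses $\delta$ westward, because $\partial\xi_+$ is steeper. It crosses $\gamma'$ eastward. By Poincar\'e--Bendixson, a leaf of $\G$ that enters through $\delta$ spirals from the east onto a closed leaf between $\gamma'$ and $\delta$. The flow crosses this annulus eastward. So that closed leaf is a down curve, and it attracts on its positive side. Its holonomy is then not $\ge\id$, a contradiction.

Hence $\partial\xi_+$ is Reebless, with slopes in $(-\infty,+\infty]$. For $i\notin J$ its slope is at least that of $\G$. If $\G$ has an up curve, then $\partial\xi_+$ crosses that curve westward, so its slope there is $+\infty$.

Finally, a slope $+\infty$ can be lowered to any real number, as in \cite[\S18.1]{MZ}. Indeed, by the straightening lemma \cite[\S3.2]{MZ}, a horizontal isotopy makes $\partial\xi_+$ pointwise steeper than a smooth horizontal foliation of the desired slope. Adding twisting \cite[\S4]{MZ} then makes that foliation the boundary.
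\end{proof}

\begin{prop}\label{prop:resolve}
Let $\F$ be admissible, with finitely many compact leaves.
\begin{enumerate}
\item If no leaf of $\F$ is exceptional, then $A(\F)\subset\overline\Zg$.
\item If $\F$ has no $\T^2$-type planar minimal set and no latched torus, then $A(\F)\cap\Zg\ne\varnothing$.
\end{enumerate}
\end{prop}

\begin{proof}
The boundary holonomies of a compact planar leaf, suitably conjugated, have trivial product. If the boundary consisted only of down curves, or only of up curves, all these holonomies would be trivial. The nearby leaves would then be compact, which is excluded. So every pure leaf has curves of both kinds.

For item 1, every pure leaf has at least two up curves. Perform mitosis on two of them. Mark the first curve on one copy of the leaf and the second curve on the other copy. Mark all other compact planar leaves, and all $\T^2$-type sets, on tori outside $J$. Every torus in $J$ now has an unmarked up curve. Lemma~\ref{lem:marks} gives $\bm a\in\Zg^+$ with $a_i\ge s_i-\eps$ for $i\notin J$ and $a_i\ge L$ for $i\in J$.

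The mirror argument, started again from $\F$, gives $\bm b\in\Zg^-$ with $b_i\le s_i+\eps$ for $i\notin J$ and $b_i\le-L$ for $i\in J$. Let $\bm x\in A(\F)$ and take $L>\|\bm x\|$. The box $\prod_{i\notin J}[s_i-\eps,s_i+\eps]\times\prod_{i\in J}\{x_i\}$ meets both $\Zg^+$ and $\Zg^-$. By Theorem~\ref{thm:A} it meets $\Zg$. So $\bm x\in\overline\Zg$.

For item 2, mark each compact planar leaf on an up curve if it has one. If it has no up curve and at least two finite curves, perform mitosis on two finite curves and mark the copies as before. The remaining leaves are down-latching, and we mark their finite curves.

A torus of irrational slope has no mark. A torus of rational slope has a closed leaf outside the down-latching leaves, so it has an unmarked closed leaf. Lemma~\ref{lem:marks} gives $\bm a\in\Zg^+$ with $a_i\ge s_i$ for $i\notin J$. Hence the box $A(\F)$ meets $\Zg^+$. By symmetry it meets $\Zg^-$, and Theorem~\ref{thm:A} applies.
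\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}(1)]
Flats with $J=\varnothing$ are points of $\Zg$. Every other flat lies in $\overline\Zg$, by blowdown and Proposition~\ref{prop:resolve}(1). Now apply Theorem~\ref{thm:B}(2) with $Q=\R^n$.
\end{proof}

\subsection{The atoroidal case}

Horizontal foliations are taut. We use the standard consequences of tautness (see \cite{Cal}), which extend to manifolds with boundary by doubling. The manifold is irreducible, leaves are $\pi_1$-injective, and closed transversals are not null-homotopic. Moreover, no nonempty sum of compact leaves is null-homologous.

\begin{lem}\label{lem:annulus}
Let $M$ be atoroidal and $\F$ admissible. If $\F$ has a pure leaf, then none of its latching leaves is an annulus.
\end{lem}

\begin{proof}
Let $\Pi$ be a pure leaf. Suppose that $L_0$ is an annular leaf joining $\partial_aM$ to $\partial_cM$, with $a\in J$ and $c\notin J$. A regular neighborhood of $L_0\cup\partial_aM\cup\partial_cM$ is $P\times S^1$, where $P$ is a pair of pants and the fiber $f$ is the core of $L_0$. Its frontier torus is boundary parallel, or else it compresses on the outside and bounds a solid torus there. The class $f$ is nontrivial in $\pi_1(M)$. So $M$ is Seifert fibered over a planar base with fiber $f$, and $n=2$ or $3$. In particular, $f$ has infinite order in $H_1(M)$, and classes in $H_2(M,\partial M;\R)$ are determined by their boundaries.

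The class $[\partial\Pi]$ is thus nonzero in $H_1(\partial M)$ and zero in $H_1(M)$. Its part on $\partial_aM$ is a multiple of $f$, and it has no part on $\partial_cM$. So there is a third torus $\partial_bM$, and $M\cong P\times S^1$. The part of $[\partial\Pi]$ on $\partial_bM$ is a nonzero multiple of $f$. Hence $J=\{a,b\}$, and the up and down curves on both tori are fibers.

A compact leaf containing a fiber has fundamental group with nontrivial center, so it is an annulus. Being homologically nontrivial, it joins two different tori, with boundary $+f$ on one and $-f$ on the other. In particular $\Pi$ is an annulus from $\partial_aM$ to $\partial_bM$. Cutting $M$ along $L_0\cup\Pi$ leaves a solid torus $V$ with core $f$.

Any other leaf $L$ that contains an up or down curve lies in $V$, and $\pi_1(L)\to\pi_1(V)$ is onto. If $L$ were noncompact, it would meet a short orbit segment in $V$ twice. We could close that segment by a path in $L$ to a null-homotopic loop, and perturb the loop to a closed transversal. This is impossible, so $L$ is a compact annulus.

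The closed leaves on $\partial_cM$ all have one orientation, say $+f$. Both orientations occur on $\partial_aM$ and on $\partial_bM$. The annulus through a $+f$ curve on $\partial_aM$ must end in a $-f$ curve on $\partial_bM$. The annulus through a $+f$ curve on $\partial_bM$ must end in a $-f$ curve on $\partial_aM$. The sum of these two leaves is null-homologous, a contradiction.
\end{proof}

\begin{prop}\label{prop:perturb}
Let $M$ be atoroidal, let $\F$ be admissible with $J\neq\varnothing$, and let $\eps>0$. There is an admissible $\F'$ with the same set $J$, whose real slopes are within $\eps$ of those of $\F$, such that $A(\F')\cap\overline\Zg\neq\varnothing$.
\end{prop}

\begin{proof}
Fix $i\notin J$. Consider compact surfaces whose boundary consists of one essential curve on $\partial_iM$ together with curves of slope $\pm\infty$ on the tori in $J$. The boundaries of two such surfaces have zero algebraic intersection in $\partial M$. So their curves on $\partial_iM$ are parallel. Call this slope, if it exists, the \emph{critical slope} of $\partial_iM$. A latched torus has critical slope.

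Let $N(\F)$ be the number of $i\notin J$ for which $s_i$ is irrational or critical. Blow down so that $\F$ has finitely many compact leaves. If Proposition~\ref{prop:resolve} applies, we are done. Otherwise $\F$ has a pure leaf, and it has a $\T^2$-type planar minimal set or a latched torus. In each case we decrease $N(\F)$, keeping $J$ and changing the slopes arbitrarily little. After at most $n$ rounds this proves the proposition.

\smallskip\noindent\emph{Case 1: a $\T^2$-type planar minimal set.}
Let $\partial_iM$ and $\partial_kM$ be its two tori of irrational slope. Twist along a ribbon about an arc in the minimal set joining them. On $\partial_iM$, this composes the return map with a homeomorphism $h\ge\id$ that moves a point of the return map's minimal set.

Such a perturbation strictly increases an irrational translation number, and the translation number varies continuously with $h$. So an arbitrarily small twist makes $s_i$ rational and noncritical. The only other torus affected is $\partial_kM$, which was already counted in $N(\F)$.

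\smallskip\noindent\emph{Case 2: a latched torus $\partial_iM$.}
By symmetry, assume that its closed leaves lie in down-latching leaves. There are finitely many of these. By Lemma~\ref{lem:annulus}, each has at least two down curves. Since down curves have holonomy $\ge\id$, every closed leaf on $\partial_iM$ has holonomy $\le\id$.

Blow up each of these leaves $L$ to a trivially foliated $L\times[0,1]$. Choose disjoint arcs in $L$ from its finite curve to two different down curves. Over the first arc, take a ribbon running from just below level $0$ to level $2/3$. Over the second, take a ribbon running from level $1/3$ to just above level $1$. Twist along both by small homeomorphisms without interior fixed points, so as to lower the holonomy on $\partial_iM$.

Every former closed leaf on $\partial_iM$ meets the interior of one of the ribbons. If $s_i=p/q$, the old return map satisfied $g^q\le\id+p$, and the new one satisfies $g^q<\id+p$. So the slope decreases strictly, by an arbitrarily small amount. By continuity we can make it rational, and it is no longer critical.

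On the tori in $J$, the twists only raise the holonomy near down curves. The first down curve survives at level $1$, and the second survives at level $0$. So each of these tori keeps both up and down curves, with holonomies of the required signs, and it still has type $\aleph$. No other torus is affected.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}(2)]
If $\Zg_\aleph=\Zg$, we are done by Theorem~\ref{thm:B}. Otherwise, Proposition~\ref{prop:perturb} shows that $\Zg\ne\varnothing$. By Theorem~\ref{thm:B}, $\Zg$ lies in a single component $C$ of $\Zg_\aleph$. Flats are connected, so every flat that meets $\overline\Zg$ lies in $C$. By Proposition~\ref{prop:perturb}, every flat is a limit of parallel flats of this kind. Since $C$ is closed in $\Zg_\aleph$, it contains every flat.
\end{proof}

\end{document}
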